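\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{center}
{\Large\bf Counting subvarieties of Sasakian manifolds, Vaisman manifolds and LCK manifolds with potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

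\begin{abstract}
A compact Vaisman manifold $V$ of complex dimension $n$ is known to contain at least $n$ elliptic curves. We count its subvarieties of every dimension. The number of irreducible $k$-dimensional subvarieties is either infinite or given by an explicit combination of the Betti numbers of $V$, and it is always at least $\binom nk$. For $3\le k\le n-1$, only finite quotients of diagonal Hopf manifolds attain this minimum. Parallel statements hold for Sasakian manifolds, where $k=1$ is Rukimbira's bound on closed Reeb orbits. For the larger class of locally conformally K\"ahler manifolds with potential, we obtain two-sided bounds for all $k$, an exact count of curves with multiplicities, and an exact count of divisors.
\end{abstract}

\tableofcontents

\section{Introduction}

The Weinstein conjecture predicts a closed Reeb orbit on every closed contact manifold. For the standard contact sphere of dimension $2n-1$ one expects at least $n$ of them; see \cite{AM} for a recent account. On Sasakian, and even K-contact, manifolds of dimension $2n-1$, this bound is a theorem of Rukimbira (\cite{Ru1}). Goertsches, Nozawa and T\"oben showed that the number of closed orbits, when finite, is the dimension of the basic cohomology (\cite{GNT}). Ornea and Verbitsky found the complex counterpart (\cite{OV3}): a compact Vaisman $n$-fold has at least $n$ elliptic curves, and their number, when finite, is the total Betti number of an associated projective orbifold.

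These results concern the smallest subvarieties only. In other dimensions, one has Ma.~Kato's flags of subvarieties, which give one subvariety of each dimension (\cite{Ka}, see also \cite{OV2}). Such flags exist on all locally conformally K\"ahler (LCK) manifolds with potential. This suggests the following question.

\medskip
\noindent{\bf Question:} How many subvarieties of a given dimension do these manifolds contain, and which manifolds contain the fewest?
\medskip

All manifolds below are connected. Fix $n\ge2$ and $1\le k\le n-1$. For a compact manifold $M$ of real dimension $2n-1$ or $2n$, put
\begin{equation}\label{nu}
\nu_k(M):=\sum_{0\le j<n/2}\left[\binom{n-j}{k}-\binom jk\right]b_{2j}(M).
\end{equation}
The coefficients are non-negative, so $\nu_k(M)\ge\binom nk$.

A Sasakian subvariety is the link of a dilation-invariant complex subvariety of the K\"ahler cone. The irreducible ones of dimension 1 are the closed Reeb orbits. Our first result is:

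\begin{theorem}\label{main-sas}
Let $M$ be a compact Sasakian manifold of dimension $2n-1$, and $1\le k\le n-1$. The number of irreducible Sasakian subvarieties of dimension $2k-1$ is either infinite or equal to $\nu_k(M)$. In particular, it is at least $\binom nk$. If it equals $\binom nk$ and $k\ge3$, then $M$ is diffeomorphic to a lens space $S^{2n-1}/\Gamma$, in such a way that the Reeb flow becomes linear.
\end{theorem}

The analogous rigidity for $k=1$ was asserted in \cite{Ru2} and disproved in \cite{GNT}; more counterexamples are given in \cite{Li}. It also fails for $k=2$ (Example \ref{quadrics}).

We deduce Theorem \ref{main-sas} from its complex version. Denote by $s_k(V)$ the number of irreducible $k$-dimensional closed complex subvarieties of $V$.

\begin{theorem}\label{main-vais}
Let $V$ be a compact Vaisman manifold, $\dim_\C V=n$, and $1\le k\le n-1$. Suppose that $s_k(V)$ is finite. Then:
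\begin{enumerate}
\item[(i)] $s_k(V)=\nu_k(V)\ge\binom nk$.
\item[(ii)] For $k\ge3$, one has $s_k(V)=\binom nk$ if and only if $V$ is finitely covered by a diagonal Hopf manifold.
\item[(iii)] For $k\ge4$, if $V$ is not so covered, then $b_2(V)>0$, and hence $s_k(V)\ge\binom nk+\binom{n-1}k$.
\end{enumerate}
\end{theorem}

The bounds in (i) and (iii) are attained for all admissible $n$ and $k$. The case $k=1$ of (i) is the theorem of \cite{OV3}. Our last result drops the Vaisman hypothesis.

\begin{theorem}\label{main-lck}
Let $V$ be an $n$-dimensional compact complex submanifold of a linear Hopf manifold, for instance any compact LCK manifold with potential of dimension $n\ge3$. Suppose that $s_k(V)$ is finite, where $1\le k\le n-1$. Then:
\begin{enumerate}
\item[(i)] $\binom{n-1}{k-1}\le s_k(V)\le\nu_k(V)$.
\item[(ii)] If $k=1$, the number of curves in $V$, counted with the multiplicities of Definition \ref{mult}, equals $\nu_1(V)\ge n$. All multiplicities are 1 if and only if every irreducible surface in $V$ contains at least two curves.
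\item[(iii)] If $k=n-1\ge2$, then $s_k(V)=n+b_2(V)$ when $V$ admits a Vaisman metric, and $s_k(V)=n+b_2(V)-1$ otherwise.
\end{enumerate}
\end{theorem}

The lower bound in (i) is sharp for $k=1$ and $k=n-1$. We do not claim that it is sharp in between.

For the proofs, we identify subvarieties with orbits of the Zariski closure of the monodromy, and count the orbits in each Bia\l ynicki-Birula cell. To obtain rigidity, we find a toric threefold in the cone whose normal bundle becomes trivial on a finite cover, and reconstruct the cone from it.

Several ingredients come from elsewhere. The Zariski closure of the monodromy and its Jordan decomposition were used in this setting in \cite{OV2}, and the cones are studied in \cite{OV4}. Formula \eqref{nu} has the shape of McMullen's expression for the face numbers of a simple polytope (\cite{McM}), and counting faces by their lowest vertex is a classical device of that theory. In the Vaisman case, finiteness of $s_k$ forces any $k$ isotropy weights to be independent. This is the GKM$_k$ condition, whose combinatorial and cohomological consequences are studied in \cite{GW,AMS,GS}; the conclusion of our rigidity theorem is instead biholomorphic. The count with multiplicities uses the Carrell--Lieberman theorem (\cite{CL}), for which we include a proof valid on orbifolds.

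\section{Sasakian, Vaisman and LCK geometries}

We fix the terminology and set up the algebraic model used throughout. General references are \cite{BG,OV5}.

\subsection{Definitions and embeddings}

\begin{definition}
A Riemannian manifold $(M,g)$ is {\bf Sasakian} if its cone $C(M)=(M\times\R^{>0},t^2g+dt^2)$ is equipped with a dilation-invariant complex structure making it K\"ahler. An {\bf irreducible Sasakian subvariety} of dimension $2k-1$ is a subset $L\subset M$ such that $L\times\R^{>0}$ is an irreducible $k$-dimensional closed complex subvariety of $C(M)$.
\end{definition}

\begin{definition}
A Hermitian manifold $(V,\omega)$ is {\bf LCK} if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$. It is {\bf Vaisman} if $\theta$ is non-zero and parallel. It is {\bf LCK with potential} if the metric of a K\"ahler cover has a positive global potential which the deck transformations multiply by constants. A {\bf linear Hopf manifold} is a quotient $(\C^N\setminus0)/\langle A\rangle$, where all eigenvalues of $A\in\GL(N,\C)$ have modulus less than 1. It is {\bf diagonal} if $A$ is diagonalizable.
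\end{definition}

We use the following known results.

\begin{theorem}[\cite{OV1,OV5}; \cite{vC} for (iii)]\label{embed}
\leavevmode
\begin{enumerate}
\item[(i)] A compact LCK manifold with potential of dimension at least 3 embeds holomorphically in a linear Hopf manifold.
\item[(ii)] A compact complex manifold of dimension at least 2 admits a Vaisman metric if and only if it embeds holomorphically in a diagonal Hopf manifold.
\item[(iii)] The cone of a compact Sasakian manifold embeds as a closed complex submanifold of $\C^N\setminus0$, so that the dilation by $t$ acts as $\operatorname{diag}(t^{w_1},\dots,t^{w_N})$, with real $w_i>0$.
\end{enumerate}
\end{theorem}

\subsection{The algebraic group of the monodromy}

Let $A\in\GL(N,\C)$ be a contraction and $G$ the Zariski closure of $\langle A\rangle$. The Jordan decomposition gives
\[
G=T\times\Phi\times U,\qquad G^\circ=T\times U,
\]
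where $T$ is an algebraic torus, $\Phi$ is finite cyclic, and $U$ is trivial or isomorphic to $(\C,+)$. The group $U$ is trivial exactly when $A$ is diagonalizable. Let $\xi$ be a linear vector field generating $U$, with $\xi=0$ if $U$ is trivial. We write $\langle\chi,\lambda\rangle$ for the pairing between characters and one-parameter subgroups of $T$, and use additive notation for both.

\begin{lemma}[cf. \cite{OV2,OV4}]\label{algebraic}
There is a one-parameter subgroup $\rho:\C^*\to T$ all of whose weights on $\C^N$ are positive. Every $A$-invariant closed analytic subset of $\C^N$ is algebraic and $G$-invariant.
\end{lemma}

\begin{proof}
Let $t$ be the $T$-component of $A$. The linear functional $\chi\mapsto-\log|\chi(t)|$ is positive on the weights of $\C^N$. A multiple of a nearby rational functional gives $\rho$.

Let $I\subset\cO_{\C^N,0}$ be the ideal of an invariant analytic set, and $\mathfrak m$ the maximal ideal. The image of $I$ in each $\cO_{\C^N,0}/\mathfrak m^j$ is $A$-invariant, hence $G$-invariant. By Krull's intersection theorem, $I$ contains the $\rho$-homogeneous components of its elements and is generated by them. These components are polynomials. So our set agrees near 0 with the zero set of the $G$-invariant ideal $I\cap\C[z_1,\dots,z_N]$. Both sets are invariant under the contraction $A$, so they agree everywhere.
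\end{proof}

From now on, $V\subset(\C^N\setminus0)/\langle A\rangle$ is a compact submanifold of dimension $n\ge2$. When $V$ is assumed to be Vaisman, we take $A$ diagonal. Let $Z^\circ\subset\C^N\setminus0$ be the preimage of $V$. By the Remmert--Stein theorem and Lemma \ref{algebraic}, $Z:=Z^\circ\cup\{0\}$ is algebraic. Replacing $Z$ by one of its components, $A$ by the first power preserving that component, and $\C^N$ by a subspace, we may and do assume that {\em $Z$ is irreducible and spans $\C^N$}.

\begin{remark}\label{dictionary}
The same two results apply to subvarieties of $V$, and $A$ generates $G/G^\circ$. Hence, for $k\ge1$, the irreducible $k$-dimensional subvarieties of $V$ correspond bijectively to the $\Phi$-orbits of $G^\circ$-invariant irreducible $k$-dimensional algebraic subvarieties of $Z$.
\end{remark}

\subsection{The quotient orbifold}

Put $K:=\rho(\C^*)\times\Phi$ and $X:=Z^\circ/K$. This is a projective orbifold of dimension $n-1$, on which $G$ acts. Compact K\"ahler orbifolds satisfy the Hodge decomposition and the hard Lefschetz theorem (\cite{Ba,WZ}). We use complex coefficients, and write $h_i:=b_{2i}(X)$. Thus $h_i\ge1$ for $0\le i\le n-1$.

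\begin{lemma}\label{betti}
If $X$ has no odd cohomology, then $\sum_i\binom i{k-1}h_i=\nu_k(V)$. If moreover $n\ge3$, then $h_{n-2}=1+b_2(V)$.
\end{lemma}

\begin{proof}
Let $c_j:=b_j(Z^\circ/\Phi)$. On $H^*(Z^\circ)$, the map $A$ acts as a generator of $\Phi$. The Wang sequence therefore gives $b_j(V)=c_j+c_{j-1}$. The Gysin sequence of $Z^\circ/\Phi\to X$ and hard Lefschetz give
\begin{equation}\label{gysin}
c_j=b_j(X)-b_{j-2}(X)\qquad(j\le n-1).
\end{equation}
Hence $b_{2j}(V)=h_j-h_{j-1}$ for $2j<n$. By Poincar\'e duality, $h_i$ is the sum of the $b_{2j}(V)$ with $j\le i\le n-1-j$. It remains to use $\sum_{i=j}^{n-1-j}\binom i{k-1}=\binom{n-j}k-\binom jk$.
\end{proof}

Choose a one-parameter subgroup $\lambda$ of $T$, and call $\langle\chi,\lambda\rangle/\langle\chi,\rho\rangle$ the {\bf slope} of a weight $\chi$ of $T$ on $\C^N$. We take $\lambda$ {\bf generic}, meaning that non-proportional weights have different slopes. After scaling $\lambda$, all slopes are integers.

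For $w\in Z^\circ$, let $\mu(w)$ be the least slope of a non-zero weight component of $w$. Let $\init(w)$ be the sum of the components of that slope. Writing $\lambda_\mu:=\lambda-\mu\rho$, we have
\[
\init(w)=\lim_{t\to0}\lambda_{\mu(w)}(t)\,w .
\]
So $\init$ is a $G$-equivariant set-theoretic retraction of $Z^\circ$ onto
\[
Y:=\{z\in Z^\circ\mid\dim Tz=1\}.
\]
The set $Y$ is the disjoint union of the fixed loci of the groups $\lambda_\mu$ in $Z^\circ$. It is therefore smooth, and $Y/K=X^T$.

By Bia\l ynicki-Birula's theorem (\cite{BB}), over each component of $Y$ the map $\init$ is a locally trivial fibration in affine spaces. The dimension $i(z)$ of the fibre $W_z:=\init^{-1}(z)$ is the number of positive weights of $\lambda_{\mu(z)}$ on the tangent space to $Z^\circ$ at $z$. It takes a constant value $i(F)$ over each connected component $F$ of $X^T$.

\begin{lemma}\label{cells}
If no component $F$ of $X^T$ has odd cohomology, then $X$ has none, and $h_i=\sum_Fb_{2i-2i(F)}(F)$.
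\end{lemma}

\begin{proof}
The closed sets $\{\mu\ge c\}/K$ filter $X$. The successive differences are disjoint unions of orbifolds $X_F$, where $X_F$ has dimension $\dim F+i(F)$ and deformation retracts onto $F$. Poincar\'e duality gives $H^j_c(X_F)\cong H^{j-2i(F)}(F)$. These groups vanish for odd $j$, so the long exact sequences of the filtration split.
\end{proof}

\section{Elliptic curves on LCK manifolds with potential}\label{sec-curves}

By Remark \ref{dictionary}, the irreducible curves in $V$ correspond to the fixed points of $G^\circ$ on $X$. Each has the form $Kz/\langle A\rangle$, so it is smooth and elliptic. Likewise, the irreducible surfaces in $V$ correspond to the $G^\circ$-invariant irreducible curves in $X$.

\begin{definition}\label{mult}
Let a curve $E\subset V$ correspond to an isolated fixed point $x\in X$ of $G^\circ$. Let $\cO$ be the local ring of an orbifold chart at $x$, and $\Gamma_x$ the local group. Let $\mathfrak a\subset\cO$ be the ideal generated by the coefficients of the vector fields from $\Lie G$. The {\bf multiplicity} of $E$ is $m(E):=\dim(\cO/\mathfrak a)^{\Gamma_x}$.
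\end{definition}

The torus action is locally linearizable. So the fields from $\Lie T$ cut out the reduced chart of the component $F\subset X^T$ through $x$, and $m(E)$ can be computed on $F$ from $\xi$ alone.

\begin{proposition}[cf. \cite{CL}]\label{CL}
Suppose that $\xi$ has finitely many zeros on a component $F$ of $X^T$. Then $F$ has no odd cohomology, and the multiplicities of these zeros add up to $\dim H^*(F)$.
\end{proposition}

\begin{proof}
Consider the smooth orbifold forms on $F$ with the differential $\delta=\bar\partial+\iota_\xi$, placing $(p,q)$-forms in degree $q-p$. In a chart, the holomorphic Koszul complex $(\Omega^\bullet,\iota_\xi)$ resolves the structure sheaf of the zero scheme of $\xi$. Taking invariants of a finite group is exact. Hence the cohomology of $\delta$ is concentrated in degree 0, and its dimension is the sum of the multiplicities.

The filtration by $p$ gives a spectral sequence starting from the groups $H^{p,q}(F)$, whose differentials strictly decrease $p+q$. It suffices to show that it degenerates. We use Deligne's argument (\cite{De}).

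The standard K\"ahler form $\omega$ of the weighted projective space $(\C^N\setminus0)/\rho$ can be taken $\Phi$-invariant. Its pullback is $\sqrt{-1}\,\partial\bar\partial\log\psi$, where $\psi>0$ is $\Phi$-invariant and $\psi(\rho(t)w)=|t|^2\psi(w)$. The function $f=\sqrt{-1}\,\xi(\log\psi)$ is $K$-invariant and satisfies $\iota_\xi\omega=\bar\partial f$. Thus $\delta(\omega-f)=0$ on $F$, and the Lefschetz operator $L$ commutes with all differentials $d_r$.

Suppose that the differentials before $d_r$ vanish, and let $a$ be a primitive class of degree $j\le d:=\dim F$. Then $L^{d-j+1}d_ra=d_rL^{d-j+1}a=0$. Since $L^{d-j+1}$ is injective in degrees less than $j$, we get $d_ra=0$. The Lefschetz decomposition gives $d_r=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-vais} (i) and \ref{main-lck} for $k=1$]
Assume that $s_1(V)$ is finite. Proposition \ref{CL} applies to every $F$. With Lemmas \ref{cells} and \ref{betti}, it gives
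\[
\sum_Em(E)=\dim H^*(X)=\nu_1(V).
\]
The fixed locus of a connected unipotent group on a connected projective variety is non-empty and connected (\cite{Ho}). So each $F$ corresponds to exactly one curve $E$, and $m(E)=\dim H^*(F)\ge\dim F+1$. Therefore $1\le s_1(V)\le\nu_1(V)$, with equality on the right exactly when $X^T$ is finite. This is the case if $V$ is Vaisman, since then $G^\circ=T$.

If $X^T$ is finite, its points are fixed by $U$. Every invariant curve in $X$ then contains two of them, namely the limits of a general point under $\lambda(t)$ as $t\to0$ and $t\to\infty$; these have different slopes. If some $F$ has positive dimension, the closure of a non-trivial $U$-orbit in $F$ is an invariant curve with a single $G^\circ$-fixed point. This proves the last assertion of Theorem \ref{main-lck} (ii).
\end{proof}

\section{Subvarieties and group orbits}

\subsection{Finiteness of the number of orbits}

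\begin{proposition}\label{finite}
Let $s_k(V)$ be finite, where $1\le k\le n-1$. Then $G$ has finitely many orbits of dimension at most $k$ in $Z^\circ$. For $1\le j\le k$, the number of $j$-dimensional orbits is $s_j(V)$.
\end{proposition}

\begin{proof}
In this proof, ``invariant'' means $G^\circ$-invariant, and subvarieties of $Z$ are irreducible. By Rosenlicht's theorem, an invariant subvariety has a dense orbit exactly when all its invariant rational functions are constant.

{\bf Step 1:} {\em An invariant subvariety $P$ lies in an invariant subvariety of each dimension between $\dim P$ and $n$.} Let $Q\supsetneq P$ be invariant. By the Lie--Kolchin theorem, the ideal of $P$ in $\C[Q]$ contains a non-zero eigenvector of $G^\circ$. Some component of its zero set contains $P$, and this component is an invariant divisor of $Q$. Start with $Q=Z$ and repeat.

{\bf Step 2:} {\em If $P\subset Q$ are invariant and $Q$ has a dense orbit, then so does $P$.} Otherwise, let $f$ be a non-constant invariant rational function on $P$. Its ideal of denominators contains a $T$-eigenvector, so $f$ is a ratio of two $T$-eigenvectors of the same weight in $\C[P]$. Lift them to eigenvectors in $\C[Q]$. Their ratio $\tilde f$ is a $T$-invariant element of the local ring $\cO_{Q,P}$. So is $g:=\xi\tilde f$, and $g|_P=\xi f=0$.

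The general $T$-orbit in $Q$ has codimension at most 1. Hence there is an irreducible polynomial $R$ in two variables with $R(\tilde f,g)=0$. Restricting to $P$ gives $R(f,0)=0$. As $f$ is non-constant, $R$ is divisible by the second variable, and so $g=0$. Then $\tilde f$ is a non-constant invariant function on $Q$, a contradiction.

{\bf Step 3:} Every invariant subvariety of dimension $k+1$ has a dense orbit. Indeed, the level sets of a non-constant invariant function would give infinitely many invariant subvarieties of dimension $k$. By Steps 1 and 2, every invariant subvariety of dimension at most $k$ has a dense orbit. By induction on dimension, it consists of finitely many orbits. By Step 1, every $G^\circ$-orbit of dimension at most $k$ lies in one of the finitely many invariant subvarieties of dimension $k$. Now apply Remark \ref{dictionary}.
\end{proof}

\subsection{Orbits of triangular actions}

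\begin{lemma}\label{triangular}
Let $\Delta$ be a diagonalizable algebraic group, possibly disconnected, acting diagonally on $\C^m$. Let $\zeta=\sum_ip_i(x_1,\dots,x_{i-1})\,\partial/\partial x_i$ be a $\Delta$-invariant polynomial vector field, so that $\Delta\times\C$ acts on $\C^m$. Let $j\ge0$, and assume that there are finitely many orbits of dimension at most $j$. Then the number $a$ of $j$-dimensional orbits has the following properties.
\begin{enumerate}
\item[(i)] $a\le\binom mj$, with equality if $\zeta=0$.
\item[(ii)] $a\ge\binom{m-1}{j-1}$ if $m\ge1$.
\item[(iii)] If $j=m-1$ and $a=m$, then $\Delta$ has an open orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $\chi$ be the character by which $\Delta$ acts on the first coordinate. Note that $p_1$ is a constant.

{\em Case 1: $\chi$ is non-trivial on $\Delta^\circ$.} Then $p_1=0$. The orbits in $\{x_1\ne0\}$ correspond to the orbits of $\ker\chi\times\C$ in $\{x_1=1\}$, with the dimension lowered by one. The induction hypothesis applies to $\{x_1=0\}$ with the number $j$, and, if $j\ge1$, to $\{x_1=1\}$ with the number $j-1$. Pascal's rule gives (i), and gives (ii) for $m\ge2$. In (iii) with $m\ge2$, the upper bound must be attained on $\{x_1=1\}$. So $\ker\chi$ has an open orbit there, and $\Delta$ has one in $\C^m$. For $m=1$ the orbits are $\{0\}$ and $\C^*$, and (ii), (iii) are clear.

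{\em Case 2: $p_1\ne0$.} Then $\chi$ is trivial. The orbits correspond to the $\Delta$-orbits in $\{x_1=0\}$, with the dimension lowered by one. By induction, $a=\binom{m-1}{j-1}$. This gives (i) and (ii), and the hypothesis of (iii) cannot hold.

{\em Case 3: $p_1=0$ and $\chi$ is trivial on $\Delta^\circ$.} The fixed locus $L$ of $\Delta^\circ$ is an invariant coordinate subspace containing the first axis. The orbits in $L$ have dimension at most 1. There are infinitely many of them, because $x_1$ takes finitely many values on each. Hence $j=0$ and $\zeta\ne0$.

A finite orbit would give a zero of $\zeta$ in $L$. The field $\zeta|_L$ does not depend on the last coordinate of $L$, so it would vanish along a line. This would give infinitely many finite orbits. Thus $a=0$, and all the assertions hold.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorems \ref{main-vais} (i) and \ref{main-lck} for $k\ge2$]
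The $G$-orbits in $Y$ have dimension 1 or 2, so there are finitely many of them by Proposition \ref{finite}. Each component $F$ of $X^T$ is normal and has finitely many $U$-orbits. It is therefore either a point, or $\C P^1$ with one fixed point and one open orbit.

Define the {\bf height} of an orbit $O=Gz\subset Y$ as $i(z)+\dim O-1$. By Lemma \ref{cells}, $X$ has no odd cohomology, and
\begin{equation}\label{height}
\text{exactly $h_i$ of the $G$-orbits in $Y$ have height $i$.}
\end{equation}

The $G$-orbits in $\init^{-1}(O)$ correspond to the orbits of the stabilizer $G_z$ in $W_z$, with the dimension lowered by $\dim O$. By the Jordan decomposition, $G_z=\Delta\times U$ if $\dim O=1$, and $G_z=\Delta$ if $\dim O=2$. Here $\Delta$ is diagonalizable and contains $\lambda_{\mu(z)}$.

This one-parameter subgroup makes $\C[W_z]$ a positively graded polynomial ring. Choose free generators which are eigenvectors of $\Delta$, ordered by degree. If $U\subset G_z$, then $\xi$ preserves degrees, and we can arrange that it is strictly triangular modulo decomposable elements. It then has the form required in Lemma \ref{triangular}.

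Let $O$ have height $i$, and let $a_O$ be the number of $k$-dimensional orbits in $\init^{-1}(O)$. Lemma \ref{triangular} gives the following.
\begin{itemize}
\item If $\dim O=1$, take $(m,j)=(i,k-1)$. Then $a_O\le\binom i{k-1}$, with equality when $U$ is trivial. Also, $a_O\ge\binom{i-1}{k-2}$ when $i\ge1$.
\item If $\dim O=2$, take $(m,j)=(i-1,k-2)$ and $\zeta=0$. Then $a_O=\binom{i-1}{k-2}\le\binom i{k-1}$.
\end{itemize}
Summing over $O$, and using \eqref{height}, Proposition \ref{finite} and Lemma \ref{betti}, we obtain
\begin{equation}\label{two-sided}
\sum_{i=1}^{n-1}\binom{i-1}{k-2}h_i\ \le\ s_k(V)\ \le\ \sum_{i=0}^{n-1}\binom i{k-1}h_i=\nu_k(V).
\end{equation}
Since $h_i\ge1$, the left side is at least $\binom{n-1}{k-1}$. If $V$ is Vaisman, then $U$ is trivial and all $O$ have dimension 1, so $s_k(V)=\nu_k(V)$.

Finally, let $k=n-1$. The two ends of \eqref{two-sided} are then $n+b_2(V)-1$ and $n+b_2(V)$. Suppose that the larger value is attained. The orbit $O$ of height $n-1$ has $a_O=n-1$, which forces $\dim O=1$. By Lemma \ref{triangular} (iii), $T$ has an open orbit in $Z$. The group $U$ commutes with $T$, so it acts on this orbit through a homomorphism to a torus, that is, trivially. As $Z$ spans $\C^N$, the group $U$ is trivial. By Theorem \ref{embed} (ii), $V$ admits a Vaisman metric.
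\end{proof}

\section{Vaisman manifolds with the fewest subvarieties}

All varieties, bundles and functions in this section, apart from $V$ and its finite covers, are algebraic.

\subsection{Equivariant bundles on $\C^3\setminus0$}

Let $B:=\C^3\setminus0$, and let $P_a:=B\cap\{x_a=0\}$ for $a=1,2,3$. Recall that $H^1(B,\cO)=0$. On $B$ and on each $P_a$, all line bundles are trivial and all invertible functions are constant. The next lemma is proved using Klyachko's filtrations (\cite{Kl}). It is similar in spirit to the splitting criterion by the second Chern class on the projective plane (\cite{EF}).

\begin{lemma}\label{splitting}
Let $\cN$ be a $(\C^*)^3$-equivariant vector bundle on $B$. Suppose that $\cN|_{P_a}=\bigoplus_jL_{a,j}$ for equivariant line bundles $L_{a,j}$, and that $L_{a,j}$ and $L_{b,j}$ coincide over $P_a\cap P_b$ for all $a,b,j$. Then $\cN$ is trivial.
\end{lemma}

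\begin{proof}
Normalize weights so that multiplying a section by $x^u$ adds $u\in\Z^3$ to its weight. Each $L_{a,j}$ has a nowhere vanishing eigensection $e_{a,j}$. Let $\{a,b,c\}=\{1,2,3\}$. Over $P_a\cap P_b$, the sections $e_{a,j}$ and $e_{b,j}$ differ by a monomial in $x_c$. So their weights have the same $a$-th and $b$-th coordinates. It follows that $e_{1,j},e_{2,j},e_{3,j}$ have a common weight $m^j$.

Let $E$ be the space of invariant sections of $\cN$ over the open orbit. Let $E_a(p)\subset E$ consist of the sections with a pole of order at most $p$ along $P_a$. Fix $u\in\Z^3$, and put
\[
E_a:=E_a(u_a),\qquad J_a:=\{j\mid m^j_a\le u_a\}.
\]
The space of global sections of weight $u$ is $x^u(E_1\cap E_2\cap E_3)$.

On the affine chart $\{x_c\ne0\}$, the sections $e_{a,j}$ extend to eigensections of weights $m^j$. These form a frame on the chart, because they do so on its unique closed orbit. Hence
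\begin{equation}\label{pairs}
\dim E_a=|J_a|,\qquad\dim(E_a\cap E_b)=|J_a\cap J_b|.
\end{equation}

Multiplication by $x_1^px_2^{u_2}x_3^{u_3}$, followed by restriction to $P_1$, identifies $Q^p:=E_1(p)/E_1(p-1)$ with the space of sections of weight $(p,u_2,u_3)$ over the open orbit of $P_1$. This space has a basis of Laurent monomial multiples of those $e_{1,j}$ for which $m_1^j=p$. For $b=2,3$, let $Q^p_b\subset Q^p$ be the image of $E_1(p)\cap E_b$. Restriction to $P_1$ is surjective on the affine charts, so $Q_b^p$ is spanned by the basis vectors with $j\in J_b$. Passing to graded pieces, we get
\begin{align}
\dim(E_1\cap E_2\cap E_3)&\le\sum_{p\le u_1}\dim(Q_2^p\cap Q_3^p)=|J_1\cap J_2\cap J_3|,\label{cap}\\
\dim(E_1+E_2+E_3)&\ge\dim E_1+\sum_{p>u_1}\dim(Q_2^p+Q_3^p)=|J_1\cup J_2\cup J_3|.\label{cup}
\end{align}
On the other hand, any three subspaces satisfy
\[
\dim(E_1+E_2+E_3)\le\sum_a\dim E_a-\sum_{a<b}\dim(E_a\cap E_b)+\dim(E_1\cap E_2\cap E_3).
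\]
By \eqref{pairs}, \eqref{cup} and inclusion--exclusion, \eqref{cap} is an equality. In particular, $E_1\cap E_2\cap E_3$ maps onto $Q_2^{u_1}\cap Q_3^{u_1}$.

Taking $u=m^j$, we see that each $e_{1,j}$ extends to an eigensection over $B$. The determinant of these extensions is a monomial times a generator of $\det\cN$. It has no zeros on $P_1$, so the monomial is a non-zero constant.
\end{proof}

\subsection{Reconstruction of the cone}

\begin{theorem}\label{rigid}
Let $V$ be Vaisman, with $s_k(V)$ finite and $3\le k\le n-1$. Assume either that $k=3$ and $s_3(V)=\binom n3$, or that $k\ge4$ and $b_2(V)=0$. Then $Z^\circ\cong(\C^n\setminus0)/\Gamma$, where $\Gamma$ is a finite diagonal group acting freely. The action of $T$ lifts to a diagonal action of a finite cover of $T$.
\end{theorem}

\begin{proof}
For $k=3$ and $n\ge4$, all coefficients in \eqref{nu} are positive. So in the first case $b_{2j}(V)=0$ for $0<j<n/2$. In both cases $b_2(V)=0$, and Lemma \ref{betti} gives $h_{n-2}=1$.

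\smallskip
{\bf Step 1: Faces.} For $j\le k$, call the closure in $Z^\circ$ of a $j$-dimensional $T$-orbit a {\bf $j$-face}, and call 1-faces {\bf rays}. There are finitely many faces, by Proposition \ref{finite}.

Let $H\subset T$ be a subtorus of codimension $j\le k$. Its fixed locus in $Z^\circ$ is smooth and consists of finitely many orbits, each of dimension at most $j$. So this locus has dimension at most $j$. Consequently, each face is a component of the fixed locus of its connected stabilizer, and is a smooth toric variety. A 2-face contains exactly two rays, and a 3-face at least three.

The connected stabilizer of a ray $\ell$ acts on the normal space to $\ell$ with $n-1$ weights. By the dimension bound above, at most $j-1$ of them vanish on any of its subtori having codimension $j\le k$ in $T$. Hence any $k$ of these weights are linearly independent. Taking fixed loci of common kernels, we see that for $j\le k$ the $j$-faces through $\ell$ correspond bijectively to the sets of $j-1$ weights.

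\smallskip
{\bf Step 2: There are exactly $h_i$ rays with $i(\ell)=i$.} By \eqref{height}, it suffices to show that $\Phi$ preserves every ray. We use induction on $\mu(\ell)$. Since $Z$ is irreducible, only one ray has $i(\ell)=n-1$, and $\Phi$ preserves it.

Any other ray $\ell$ has a normal weight which is negative on $\lambda_{\mu(\ell)}$. The corresponding 2-face contains a point $w$ with $\mu(w)<\mu(\ell)$. The ray $\ell'$ through $\init(w)$ lies in this face, and $\Phi$ preserves $\ell'$ by induction. The 2-faces through $\ell'$ have distinct stabilizers in $T$, so $\Phi$ preserves each of them. Hence it preserves $\ell$.

\smallskip
{\bf Step 3: An attracting triangle.} The weights of $T$ on $\C^N$ span a strictly convex polyhedral cone of dimension $\dim T\ge k+1$. Choose a 3-dimensional face $\tau$ of this cone, and a one-parameter subgroup $\lambda_0$ which vanishes on $\tau$ and is positive on the rest of the cone. The map $\pi(w)=\lim_{t\to0}\lambda_0(t)w$ retracts $Z$ onto the fixed locus $\bar S$ of $\lambda_0$. So $\bar S$ is irreducible and spans the sum of the weight spaces with weights in $\tau$. Its general orbit has dimension 3, and therefore $S:=\bar S\setminus0$ is a 3-face. Put $Z^+:=\pi^{-1}(S)$, an open subset of $Z^\circ$.

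The choice of a generic $\lambda$ was arbitrary. We now add to it a large multiple of $\lambda_0$, keeping it generic. Then the weights in $\tau$ have smaller slopes than all the others. Hence $Z^+=\init^{-1}(S)$, and at each ray of $S$ the $n-3$ weights normal to $S$ are positive.

Suppose that $S$ has $r\ge3$ rays. They are the vertices of the polygon of the toric surface $S/\rho$, on which $\lambda$ is a generic height function. Thus one of them has $i(\ell)=n-1$, one has $i(\ell)=n-3$, and $r-2$ have $i(\ell)=n-2$. Since $h_{n-1}=h_{n-2}=1$, Step 2 shows that $r=3$ and that all rays outside $S$ have $i(\ell)\le n-3$. Therefore
\begin{equation}\label{codim}
\dim(Z^\circ\setminus Z^+)\le n-2.
\end{equation}

As $r=3$, the normalization of $\bar S$ is a simplicial affine toric threefold. It is thus $\C^3/\Gamma$, for a finite diagonal group $\Gamma$ without pseudo-reflections. Since $S$ is smooth, $\Gamma$ acts freely on $B$, and $S=B/\Gamma$.

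Put $W:=Z^+\times_SB$. Let $\tilde T$ be the identity component of the fibre product of $T$ and $(\C^*)^3$ over $(\C^*)^3/\Gamma$. This is a finite cover of $T$, which acts on $W$ and commutes with $\Gamma$. The kernel $H$ of the surjection $\tilde T\to(\C^*)^3$ contains a lift of $\lambda_0$. The normal bundle of $B$ in $W$ is the pullback of the normal bundle of $S$. Write it as a sum $\cN=\bigoplus_\chi\cN_\chi$ of eigenbundles of $H$.

\smallskip
{\bf Step 4: Each $\cN_\chi$ is trivial.} Let $k\ge4$. At a ray of $S$, two weights normal to $S$ and the two weights tangent to $S$ are linearly independent. So the normal weights remain pairwise distinct on $H^\circ$. Each $\cN_\chi$ is then a line bundle on $B$, hence trivial.

Let $k=3$. By Step 2 and Lemma \ref{betti}, there are $\nu_1(V)=n$ rays. The group $\Phi$ preserves all faces, since a face is determined by one of its rays and its stabilizer. So there are $\binom n3$ faces of dimension 3. Each ray lies in $\binom{n-1}2$ of them, and $n\binom{n-1}2=3\binom n3$. Hence every 3-face is a triangle, that is, it has exactly three rays.

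Two distinct 2-faces through a ray are sides of a triangle, so they lead to distinct rays. There are $n-1$ such faces at each ray. It follows that any two rays $\ell_a,\ell_b$ lie in a unique 2-face $[ab]$, and any three in a unique 3-face $[abc]$. Number the rays so that $S=[123]$.

For distinct $a,b\le3$ and for $j\ge4$, consider the normal line bundle of $[ab]$ in $[abj]$. The sum of these bundles over $j$ maps to the restriction to $[ab]$ of the normal bundle of $S$. This map is an isomorphism over the two rays by Step 1, hence everywhere by equivariance. Over $\ell_a$, the $j$-th summand is the normal line of $\ell_a$ in $[aj]$, which does not depend on $b$.

Pull these line bundles back to the coordinate planes of $B$. The three bundles with a given index $j$ agree over the axes, so they lie in the same $\cN_\chi$. Extend $\chi$ to a character of $\tilde T$ and twist by its inverse. This makes $\cN_\chi$ a $(\C^*)^3$-equivariant bundle, and Lemma \ref{splitting} applies.

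\smallskip
{\bf Step 5: $W\cong B\times\C^{n-3}$.} The map $W\to B$ is affine. The direct image of $\cO_W$ is an algebra $\cA=\bigoplus_{d\ge0}\cA_d$, graded by $\lambda_0$, with $\cA_0=\cO_B$. The ideal $\cA_+$ defines the smooth subvariety $B\subset W$, so $\cA_+^p/\cA_+^{p+1}=\operatorname{Sym}^p\cN^*$. By Step 4, each homogeneous part of $\cA_+^2$ is a finite iterated extension of trivial bundles. Since $H^1(B,\cO)=0$, its first cohomology vanishes. So a homogeneous frame of $\cN^*$ lifts to homogeneous global sections $y_4,\dots,y_n$ of $\cA_+$. The map $\cO_B[y_4,\dots,y_n]\to\cA$ is an isomorphism on associated graded algebras. The filtrations are finite in each degree, so it is an isomorphism.

\smallskip
{\bf Step 6: Conclusion.} By Step 5, $R:=\C[W]$ is a polynomial ring in $n$ variables. By \eqref{codim}, $R^\Gamma=\C[Z^+]=\C[Z^\circ]$, which is the normalization of $\C[Z]$. We obtain a finite map $q:\C^n=\operatorname{Spec}R\to Z$.

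A lift to $\tilde T$ of a multiple of $\rho$ grades $R$. Being a domain finite over $\C[Z]$, the ring $R$ is non-negatively graded with $R_0=\C$. So $q^{-1}(0)$ is a single point. Choose free generators of $R$ of positive degree which are eigenvectors of $\tilde T\times\Gamma$. In these coordinates $q^{-1}(0)=\{0\}$, both groups act diagonally, and $Z^\circ=(\C^n\setminus0)/\Gamma$.

The map $q$ is \'etale on $W$, whose complement in $\C^n$ has codimension 3. Since $Z^\circ$ is smooth, purity of the branch locus shows that $q$ is \'etale over $Z^\circ$. Thus $\Gamma$ acts freely on $\C^n\setminus0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-vais} (ii) and (iii)]
In the situation of Theorem \ref{rigid}, some power of $A$ lies in $T$ and lifts to a diagonal matrix $\tilde A$. This is a contraction, because $q$ is proper and $q^{-1}(0)=\{0\}$. Hence $(\C^n\setminus0)/\langle\tilde A\rangle$ is a diagonal Hopf manifold finitely covering $V$.

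For $k\ge3$, the coefficient of $b_2$ in \eqref{nu} is $\binom{n-1}k>0$. Together with part (i), this gives (iii) and the ``only if'' part of (ii). Conversely, if $V$ is finitely covered by $S^1\times S^{2n-1}$, then $b_{2j}(V)=0$ for $0<j<n/2$, and $\nu_k(V)=\binom nk$.
\end{proof}

\section{Sasakian subvarieties and examples}

\begin{proof}[Proof of Theorem \ref{main-sas}]
Embed $Z^\circ=C(M)$ as in Theorem \ref{embed} (iii), and let $A$ be the dilation by $1/2$. A character of the diagonal torus is trivial on $A$ exactly when it is trivial on all dilations. So $G$ is the Zariski closure of the group of dilations, and $G=T$. By Remark \ref{dictionary}, the number of irreducible Sasakian subvarieties of dimension $2k-1$ is $s_k(V)$, where $V=C(M)/\langle A\rangle$ is a Vaisman manifold diffeomorphic to $M\times S^1$.

If this number is finite, we have seen that $X$ has no odd cohomology. By \eqref{gysin}, $b_j(M)=0$ for odd $j\le n-1$. Hence $s_k(V)=\nu_k(V)=\nu_k(M)$.

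If moreover $k\ge3$ and $s_k(V)=\binom nk$, Theorem \ref{rigid} gives $C(M)=(\C^n\setminus0)/\Gamma$. A finite diagonal group acting freely is cyclic. The Reeb flow has compact closure in $T$, so it lifts to $\operatorname{diag}(e^{\sqrt{-1}a_is})$ with real $a_i$. The dilations lift to $\operatorname{diag}(t^{a_i})$, and $a_i>0$ because they contract for $t<1$. Dividing by the dilations identifies $M$ with $S^{2n-1}/\Gamma$, with a linear Reeb flow.
\end{proof}

\begin{example}
Let $V$ be a diagonal Hopf manifold with multiplicatively independent eigenvalues. Its irreducible subvarieties of positive dimension come from the coordinate subspaces, so $s_k(V)=\binom nk$.

Next, let $Z$ be the cone over the Segre embedding of $\C P^1\times\C P^{n-2}$, and let $A$ be a general contraction in its $n$-dimensional torus. Then $(h_i)=(1,2,\dots,2,1)$, and $s_k(V)=\binom nk+\binom{n-1}k$ for $k\ge2$. So the bounds of Theorem \ref{main-vais} are sharp.
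\end{example}

\begin{example}\label{quadrics}
Let $n=2m\ge4$ and $Z=\{x_1y_1+\dots+x_my_m+z^2=0\}$. Let $A$ be a general contraction with positive eigenvalues in the $(m+1)$-dimensional diagonal torus preserving $Z$. The invariant curves are the $n$ axes of the variables $x_i,y_i$. The invariant surfaces are the planes spanned by two such axes with different indices, and the $m$ cones $x_iy_i+z^2=0$. So $s_1(V)=n$ and $s_2(V)=\binom n2$.

The link of $Z$ is the Stiefel manifold $V_2(\R^{n+1})$ considered in \cite{GNT,Li}. It is simply connected and is not a homotopy sphere. Thus rigidity fails for $k=1$ and $k=2$.

For $Z=\{x_1y_1+x_2y_2+x_3y_3=0\}$ and general diagonal $A$, we have $n=5$, $b_2(V)=0$ and $b_4(V)=1$. There are $11=\nu_3(V)$ invariant threefolds: eight linear spaces and three quadrics. So Theorem \ref{main-vais} (iii) fails for $k=3$.
\end{example}

\begin{example}
The Hopf manifold of a single Jordan block of size $n$ has one curve, of multiplicity $n$. If instead $A$ has one block of size 2 and $n-2$ blocks of size 1, with multiplicatively independent eigenvalues, the Hopf manifold has $n-1$ divisors. These attain the lower bound of Theorem \ref{main-lck} (i) for $k=1$ and $k=n-1$.
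\end{example}

\begin{example}
Unlike divisors, curves do not detect the Vaisman condition. Let $V$ be the quotient of $\C^3\setminus0$ by
\[
(x,y,z)\mapsto(\alpha x,\ \beta y,\ \alpha\beta(z+xy)),
\]
where $\alpha,\beta$ are multiplicatively independent and $0<|\alpha|,|\beta|<1$. The functions $x,y,z,xy$ embed $V$ in a linear Hopf manifold. The group $G=(\C^*)^2\times\C$ has the open orbit $\{xy\ne0\}$. Hence the only surfaces are $\{x=0\}$ and $\{y=0\}$, and $V$ is not Vaisman by Theorem \ref{main-vais}. Yet $s_1(V)=3=\nu_1(V)$.

Both surfaces are diagonal Hopf surfaces. So the assertion in the arXiv version of \cite{OV2}, that every non-Vaisman LCK manifold with potential contains a surface whose normalization is a non-diagonal Hopf surface, needs an additional hypothesis. We have not used that assertion.
\end{example}

{\small
\begin{thebibliography}{AMS}

\bibitem[AM]{AM} M. Abreu, L. Macarini, {\em Multiplicity of closed Reeb orbits on contact manifolds with periodic equivariant symplectic homology}, arXiv:2607.01219.

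\bibitem[AMS]{AMS} A. Ayzenberg, M. Masuda, G. Solomadin, {\em How is a graph not like a manifold?}, arXiv:2203.10641.

\bibitem[Ba]{Ba} W. L. Baily, {\em The decomposition theorem for V-manifolds}, Amer. J. Math. 78 (1956).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BG]{BG} C. Boyer, K. Galicki, {\em Sasakian geometry}, Oxford Univ. Press, 2008.

\bibitem[CL]{CL} J. Carrell, D. Lieberman, {\em Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973); {\em Vector fields and Chern numbers}, Math. Ann. 225 (1977).

\bibitem[vC]{vC} C. van Coevering, {\em Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011).

\bibitem[De]{De} P. Deligne, {\em Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

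\bibitem[EF]{EF} G. Elencwajg, O. Forster, {\em Bounding cohomology groups of vector bundles on $\mathbb P_n$}, Math. Ann. 246 (1980).

\bibitem[GNT]{GNT} O. Goertsches, H. Nozawa, D. T\"oben, {\em Equivariant cohomology of K-contact manifolds}, Math. Ann. 354 (2012), arXiv:1102.4476.

\bibitem[GS]{GS} O. Goertsches, G. Solomadin, {\em Extensions of realizable Hamiltonian and complexity one GKM$_4$ graphs}, J. Algebraic Combin. 63 (2026).

\bibitem[GW]{GW} O. Goertsches, M. Wiemeler, {\em Positively curved GKM-manifolds}, Int. Math. Res. Not. (2015).

\bibitem[Ho]{Ho} G. Horrocks, {\em Fixed point schemes of additive group actions}, Topology 8 (1969).

\bibitem[Ka]{Ka} Ma. Kato, {\em Some remarks on subvarieties of Hopf manifolds}, Tokyo J. Math. 2 (1979).

\bibitem[Kl]{Kl} A. Klyachko, {\em Equivariant bundles on toral varieties}, Math. USSR Izv. 35 (1990).

\bibitem[Li]{Li} H. Li, {\em K-contact manifolds with minimal closed Reeb orbits}, arXiv:2406.10866.

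\bibitem[McM]{McM} P. McMullen, {\em The numbers of faces of simplicial polytopes}, Israel J. Math. 9 (1971).

\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky, {\em Locally conformal K\"ahler manifolds with potential}, Math. Ann. 348 (2010).

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, {\em Hopf surfaces in locally conformally K\"ahler manifolds with potential}, arXiv:1601.07421.

\bibitem[OV3]{OV3} L. Ornea, M. Verbitsky, {\em Closed orbits of Reeb fields on Sasakian manifolds and elliptic curves on Vaisman manifolds}, arXiv:2102.05962.

\bibitem[OV4]{OV4} L. Ornea, M. Verbitsky, {\em Algebraic cones of LCK manifolds with potential}, arXiv:2208.05833.

\bibitem[OV5]{OV5} L. Ornea, M. Verbitsky, {\em Principles of locally conformally K\"ahler geometry}, Birkh\"auser, 2024, arXiv:2208.07188.

\bibitem[Ru1]{Ru1} P. Rukimbira, {\em Topology and closed characteristics of K-contact manifolds}, Bull. Belg. Math. Soc. Simon Stevin 2 (1995).

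\bibitem[Ru2]{Ru2} P. Rukimbira, {\em On K-contact manifolds with minimal number of closed characteristics}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[WZ]{WZ} Z. Z. Wang, D. Zaffran, {\em A remark on the hard Lefschetz theorem for K\"ahler orbifolds}, Proc. Amer. Math. Soc. 137 (2009).

\end{thebibliography}
}

\end{document}
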